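\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Mbar}{\overline{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz via chordal distance]{A short proof of the $L^4$ Strichartz
inequality on non-trapping asymptotically conic manifolds}
\author{Claude}
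\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
$$ \int_0^1 \int_M |u(t,z)|^4\, dg(z)\, dt \leq C \|u(0)\|_{H^{1/4}(M)}^4 $$
of Hassell, Tao and Wunsch, for solutions of $iu_t + \frac12 \Delta_M u = 0$
on a non-trapping asymptotically conic three-manifold $M$. We embed $M$ in
$\R^N$ as an approximate cone, not isometrically, and use the chordal distance
as an interaction Morawetz weight. This one globally defined weight is convex
up to an error which the ordinary smoothing estimates control, and its
bi-Laplacian is handled by G\aa rding's inequality. The proof needs no
parametrix, no analysis of the geodesic distance, no half-angular smoothing
estimate and no square function estimate on $M$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we give a short proof of the $L^4$ space-time estimate of
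Hassell, Tao and Wunsch \cite{HTW} for the Schr\"odinger equation on
three-dimensional manifolds which are asymptotically conic and have no trapped
geodesics. We start by recalling what these hypotheses mean.

\begin{definition}\label{def:M}
A complete noncompact Riemannian manifold $(M,g)$ is \emph{asymptotically
conic} if it is the interior of a smooth compact manifold with boundary
$\Mbar$, and there is a collar $[0,\epsilon_0)_x \times (\pa M)_y$ of the
boundary in which
\begin{equation}\label{metric}
g = \frac{dx^2}{x^4} + \frac{h_{jk}(x,y)\,dy^j dy^k}{x^2}.
\end{equation}
Here $h(x,\cdot)$ is a family of metrics on $\pa M$, smooth up to $x=0$. The
manifold is \emph{non-trapping} if each geodesic tends to $\pa M$ in both
directions.

We fix a smooth function $r \geq 1$ on $M$ which equals $1/x$ outside a compact
set, so that $g = dr^2 + r^2 h_{jk}(1/r,y)\,dy^j dy^k$ for large $r$.
\end{definition}

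\begin{remark}
These are the scattering metrics of Melrose \cite{melrose}, in normal form.
The metric $h(0,\cdot)$ is arbitrary, and $M$ may have conjugate points.
\end{remark}

Let $H := -\frac12 \Delta_M$, and let $u(t) = e^{-itH}u(0)$ be a solution of
\begin{equation}\label{schr}
iu_t + \tfrac12 \Delta_M u = 0.
\end{equation}
We write $dg$ for the Riemannian measure, $\|\cdot\|_p$ for the norm of
$L^p(M,dg)$, and $\|f\|_{H^s} := \|(1+H)^{s/2} f\|_2$. All the $H^s$ norms are
conserved by \eqref{schr}. The letters $c$ and $C$ stand for positive constants
depending only on $(M,g)$ and on choices fixed along the way.

\begin{theorem}[\cite{HTW}]\label{main}
Let $M$ be a three-dimensional non-trapping asymptotically conic manifold.
Every solution of \eqref{schr} with $u(0) \in H^{1/4}(M)$ satisfies
\begin{equation}\label{strichartz}
\int_0^1 \int_M |u(t,z)|^4\, dg(z)\, dt \leq C \|u(0)\|_{H^{1/4}}^4 .
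\end{equation}
\end{theorem}

Let us compare the proof given here with the earlier ones. If trapping is
allowed, Strichartz estimates hold with a loss of derivatives, by work of Burq,
G\'erard and Tzvetkov \cite{BGT}. Staffilani and Tataru \cite{ST} used local
smoothing to remove the loss for non-trapping metrics that are flat outside a
compact set. Asymptotically flat metrics were treated in \cite{RZ}, \cite{BT},
\cite{tataru}. For the manifolds of Definition \ref{def:M}, the proofs we know
follow one of two routes.

The first route is to approximate the propagator or the spectral measure by
oscillatory integrals. This is done in \cite{HTW2} with a parametrix on thin
cones, by Mizutani \cite{mizutani} and Bouclet and Mizutani \cite{BM} with
Isozaki--Kitada parametrices, and by Hassell and Zhang \cite{HZ} with a
microlocalized spectral measure. These papers prove much more than Theorem
\ref{main}, but they need a detailed description of the geodesic flow near
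infinity.

The second route is the original one of \cite{HTW}, which is also the work
closest to ours. It applies the interaction Morawetz method of Colliander,
Keel, Staffilani, Takaoka and Tao \cite{CKSTT} to $u(t,z')u(t,z'')$, with the
geodesic distance $d_M(z',z'')$ as weight, and controls the errors by
one-particle smoothing estimates. This choice of weight has two costs. One must
prove symbol and convexity estimates for $d_M$ on thin cones, which is done on
a blow-up of $\Mbar \times \Mbar$. One must also cut $d_M$ off in the angular
variables to avoid the cut locus. The cutoff produces terms with only one
angular derivative, and these require a ``half-angular'' smoothing estimate,
proved in an exotic version of the scattering calculus.

We keep the two-particle framework of \cite{HTW} but change the weight. Choose
any smooth embedding $\omega$ of $\Mbar$ into a unit sphere
$S^{N-1} \subset \R^N$, and put
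\begin{equation}\label{weight}
F := r\omega : M \to \R^N, \qquad a(z',z'') := |F(z') - F(z'')|.
\end{equation}
The \emph{chordal distance} $a$ is smooth everywhere off the diagonal, so it
needs no cutoff. Since the Euclidean norm is convex, the failure of $a$ to be
convex is bounded by $\Hess F$, which depends on one particle at a time. Since
$F$ is nearly linear along rays, $\Hess F$ is controlled at infinity by the
ordinary Morawetz estimate. Both of the difficulties above thus disappear.

The price is that $F$ is not an isometry, so the bi-Laplacian of $a$ contains a
singular integral of no definite sign in addition to the usual Dirac mass. But
we only have to test it against $|u(z')|^2|u(z'')|^2$, and as a quadratic form
in $|u|^2$ it is elliptic. Finally, we sum over dyadic frequencies using
orthogonality in time, in place of Littlewood--Paley theory on $M$.

Several ideas used here come from elsewhere. Treating the lower order term of
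the interaction identity as a positive quadratic form in $|u|^2$ is familiar in
flat space from Planchon and Vega \cite{PV}. Cassano and D'Ancona \cite{CD} and
Ifrim and Tataru \cite{IT} prove interaction Morawetz estimates with Euclidean
weights for metrics on $\R^n$ close to the flat one; this corresponds to taking
$F$ to be the identity. Extrinsic distance is a standard tool on submanifolds;
see for instance \cite{MS}. Our proof of local smoothing is the usual escape
function argument of \cite{CKS}, \cite{doi}, and the summation in Section
\ref{sec:LP} is a classical device for lacunary series in $L^4$. What we
believe to be new is the use of the weight \eqref{weight}, together with Lemmas
\ref{convex} and \ref{coercive}.

No lemma of \cite{HTW}, and no smoothing or dispersive estimate, is assumed. We
use Whitney's embedding theorem for compact manifolds, interior elliptic
regularity, and the standard pseudo-differential calculus. The last includes
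the \emph{sharp G\aa rding inequality} \cite[Theorem 18.1.14]{hormander}: if
$P = p_0(w,D) + p_1(w,D)$ on $\R^3$, where $0 \leq p_0 \in S^m_{1,0}$ and
$p_1 \in S^{m-1}_{1,0}$, then
\begin{equation}\label{garding}
\Re \langle Pf,f \rangle \geq -C \|f\|_{H^{(m-1)/2}(\R^3)}^2,
\end{equation}
with $C$ controlled by finitely many seminorms of $p_0$ and $p_1$. By a
partition of unity, this also applies to operators on $M$ with compactly
supported kernel and non-negative principal symbol.

\section{Morawetz identities}\label{sec:morawetz}

Call a solution of \eqref{schr} \emph{regular} if $u(0) \in H^s$ for every $s$.
The manifold $M$ has uniform co-ordinate charts (Lemma \ref{charts}(i) below).
So by elliptic regularity, all covariant and time derivatives of a regular
solution are continuous in $t$ with values in $L^2$. The function
$$ U(t,z',z'') := u(t,z')\,u(t,z'') $$
then has the same property, and solves the Schr\"odinger equation on
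$M \times M$. We shall apply the following standard computation
(cf.\ \cite{LS}, \cite{CKSTT}) to both $u$ and $U$.

\begin{lemma}\label{virial}
Let $X$ be $M$ or $M \times M$, and let $U$ solve
$iU_t + \frac12 \Delta_X U = 0$, with all derivatives in $C(\R;L^2(X))$. Let
$b$ be a smooth real function on $X$ such that $\nabla^j b$ is bounded for each
$j \geq 1$. Then
\begin{multline}\label{morawetz}
\int_0^1 \int_X \Big( \Hess b\,(\nabla U, \nabla \overline U)
+ \tfrac14 \nabla b \cdot \nabla \Delta_X |U|^2 \Big) \\
\leq 2 \|\nabla b\|_{L^\infty} \sup_{t} \|U(t)\|_{L^2} \|\nabla U(t)\|_{L^2}.
\end{multline}
\end{lemma}

\begin{proof}
The current $J := \Im(\overline U \nabla U)$ satisfies
$$ \pa_t J = \tfrac12 \nabla \Re(\overline U \Delta U)
 - \Re(\Delta \overline U\, \nabla U). $$
We have $\Re(\overline U \Delta U) = \frac12 \Delta |U|^2 - |\nabla U|^2$ and
$$ \Re(\Delta \overline U\, \nabla_\alpha U)
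 = \nabla^\beta \Re(\nabla_\beta \overline U\, \nabla_\alpha U)
 - \tfrac12 \nabla_\alpha |\nabla U|^2, $$
and therefore
$$ \pa_t J_\alpha = \tfrac14 \nabla_\alpha \Delta |U|^2
 - \nabla^\beta \Re(\nabla_\beta \overline U\, \nabla_\alpha U). $$
Pair this with $\nabla b$ and integrate the last term by parts, which is
legitimate since $X$ is complete and all terms are integrable. We find that the
inner integral in \eqref{morawetz} equals
$\frac{d}{dt} \int_X \nabla b \cdot J$. The claim follows by Cauchy--Schwarz.
\end{proof}

\begin{example}[\cite{CKSTT}]
On $\R^3 \times \R^3$, take $b = |z'-z''|$ (after a regularization). Then
$\Hess b \geq 0$ and $-\frac14 \Delta^2 b = 8\pi \delta(z'-z'')$, so that
\eqref{morawetz} gives
\begin{equation}\label{interaction}
\int_0^1 \int |u|^4 \leq C \|u(0)\|_2^3\, \|u(0)\|_{H^1}.
\end{equation}
This is the inequality we shall prove on $M$.
\end{example}

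\section{Littlewood--Paley reduction in time}\label{sec:LP}

Localizing a solution in the spectrum of $H$ also localizes its frequency in
$t$. This makes it easy to pass from \eqref{interaction} to
\eqref{strichartz}.

\begin{proposition}\label{LP}
If \eqref{interaction} holds for all regular solutions on $M$, then so does
Theorem \ref{main}.
\end{proposition}

\begin{proof}
Write $u(0) = \sum_{k \geq 0} f_k$, where
$f_k := 1_{[4^k,4^{k+1})}(1+H)\,u(0)$. Choose a Schwartz function $\eta(t)$
with $|\eta| \geq 1$ on $[0,1]$ and $\supp \hat\eta \subset
[-\frac12,\frac12]$, and set
$$ v_k := \eta(t)\, e^{-it(1+H)} f_k, \qquad V_k := v_0 + \dots + v_k,
\qquad V_{-1} := 0. $$
In this proof, norms of these functions are taken over $\R \times M$. Each
$f_k$ generates a regular solution. Applying \eqref{interaction} on every
interval $[j,j+1]$ and using the decay of $\eta$, we get
\begin{equation}\label{piece}
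\|v_k\|_{L^4}^4 \leq C\, 2^k \|f_k\|_2^4 \leq C \|f_k\|_{H^{1/4}}^4.
\end{equation}

The function $v_k$ is a superposition of waves $e^{-it\tau}$ with
$\tau \in [4^k - \frac12, 4^{k+1} + \frac12]$. Hence
$$ V_k^2 - V_{k-1}^2 = v_k (V_k + V_{k-1}) $$
involves only $\tau \in [4^k, 4^{k+2})$. No $\tau$ lies in more than two of
these intervals. Put $m_n := \max_{k \leq n} \|V_k\|_{L^4}$, which is finite by
\eqref{piece}. For $l \leq n$, Plancherel's theorem in $t$ and H\"older's
inequality give
$$ \|V_l\|_{L^4}^4 = \|V_l^2\|_{L^2}^2
\leq 2 \sum_{k \leq l} \|v_k (V_k + V_{k-1})\|_{L^2}^2
\leq 8 m_n^2 \sum_k \|v_k\|_{L^4}^2 . $$
Taking the maximum over $l$ and using \eqref{piece}, we obtain
$$ m_n^2 \leq C \sum_k \|f_k\|_{H^{1/4}}^2 = C \|u(0)\|_{H^{1/4}}^2. $$
Since $V_n \to \eta(t) e^{-it} u$ in $L^2$, Fatou's lemma yields
\eqref{strichartz}.
\end{proof}

From now on $u$ is a regular solution, and we abbreviate
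$$ E := \|u(0)\|_2\, \|u(0)\|_{H^1}. $$
Thus $\|u(t)\|_2^2$ and $\|u(t)\|_2 \|\nabla u(t)\|_2$ are both $O(E)$.

\section{Outline of the proof}\label{sec:outline}

We use Lemma \ref{virial} with two weights. The two-particle weight is the
chordal distance $a$ of \eqref{weight}. (The embedding $\omega$ exists because
$\Mbar$ embeds in some $\R^{N-1}$, hence in $S^{N-1}$. The map $F$ is injective
since $|F| = r$ and $F/|F| = \omega$.) The one-particle weight is
$$ \phi := \Phi(r-R), \qquad
\Phi(s) := \begin{cases} s e^{-1/s} & s > 0, \\ 0 & s \leq 0, \end{cases} $$
where $R$ is a large constant. With it we form the quadratic form
$$ Q := \Hess \phi + 1_{\{r \leq R+1\}}\, g $$
on $TM$. Two geometric facts are needed. Both are direct computations from
\eqref{metric}, which we carry out in Section \ref{app:geometry}.

\begin{lemma}[Hessian bounds]\label{convex}
If $R$ is large enough, then $\Hess \phi$ is positive semi-definite on $M$ and
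positive definite on $\{r > R\}$, and
\begin{equation}\label{hessF}
|\Hess F(v,v)| \leq C\, Q(v,v) \qquad \text{for all } v \in TM.
\end{equation}
\end{lemma}

\begin{lemma}[Uniform charts]\label{charts}
There is $\delta_0 > 0$, and for each $p \in M$ a chart $w$ mapping a
neighbourhood of $p$ onto the unit ball $B \subset \R^3$ with $w(p) = 0$, such
that the following hold uniformly in $p$.
\begin{enumerate}
\item[(i)] $g_{jk}$, $g^{jk}$, $\pa_j r$ and $\pa_j F$ are bounded in
$C^\infty(B)$.
\item[(ii)] $a(w',w'') = |L(w',w'')(w'-w'')|$, where $L$ is a symmetric
positive definite $3 \times 3$ matrix, and $L$, $L^{-1}$ are bounded in
$C^\infty(B \times B)$.
\item[(iii)] If $a(z,p) < \delta_0$, then $z$ lies in the chart and
$|w(z)| < \frac12$.
\end{enumerate}
\end{lemma}

We fix $R$ as in Lemma \ref{convex}. By (i), $\nabla^j F$ and $\nabla^j \phi$
are bounded on $M$ for every $j \geq 1$; in particular $a$ is Lipschitz.

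The next two lemmas deal with the two terms on the left of \eqref{morawetz}.
The first is a form of the usual smoothing estimate, and is the only place
where the non-trapping hypothesis enters. It is proved in Section
\ref{app:smoothing}.

\begin{lemma}[Local smoothing]\label{smoothing}
We have
$\displaystyle \int_0^1 \int_M Q(\nabla u, \nabla \overline u)\, dg\, dt
\leq CE$.
\end{lemma}

The second, proved in Section \ref{sec:bilap}, replaces the Euclidean formula
for the bi-Laplacian of $|z'-z''|$. For a function $W$ on $M \times M$, let
$$ \Lambda(W) := \int_{M \times M} \nabla a \cdot \nabla \Delta_{M \times M} W
\; dg(z')\, dg(z''). $$

\begin{lemma}[Coercivity]\label{coercive}
If $\rho$ is a smooth real function on $M$ with $\nabla^j \rho \in L^1$ for
$0 \leq j \leq 3$, then
\begin{equation}\label{coercive-est}
\Lambda(\rho \otimes \rho) \geq c \|\rho\|_2^2 - C \|\rho\|_1^2.
\end{equation}
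\end{lemma}

\section{The $L^4$ estimate}\label{sec:L4}

We now deduce \eqref{interaction} from these lemmas. For $\eps > 0$ let
$$ \Psi_\eps(Y) := (|Y|^2 + \eps^2)^{1/2}, \qquad
a_\eps(z',z'') := \Psi_\eps\big(F(z') - F(z'')\big). $$
The function $\Psi_\eps$ is convex on $\R^N$, and $|\nabla \Psi_\eps| \leq 1$.
For a tangent vector $V = (v',v'')$ to $M \times M$, put
$\dot Y := dF(v') - dF(v'')$. The chain rule and \eqref{hessF} give
\begin{equation}\label{key}
\begin{split}
\Hess a_\eps(V,V) &= \nabla^2 \Psi_\eps(\dot Y, \dot Y)
+ \nabla \Psi_\eps \cdot \big( \Hess F(v',v') - \Hess F(v'',v'') \big) \\
&\geq -C \big( Q(v',v') + Q(v'',v'') \big),
\end{split}
\end{equation}
with $C$ independent of $\eps$. Apply this to the real and imaginary parts of
$$ \nabla U = \big(u(z'') \nabla u(z'),\ u(z') \nabla u(z'')\big). $$
By conservation of the $L^2$ norm and Lemma \ref{smoothing},
\begin{align*}
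\int_0^1 \int_{M \times M} \Hess a_\eps(\nabla U, \nabla \overline U)
&\geq -C \|u(0)\|_2^2 \int_0^1 \int_M Q(\nabla u, \nabla \overline u) \\
&\geq -C \|u(0)\|_2^2\, E.
\end{align*}

Next use Lemma \ref{virial} with $b = a_\eps$. The gradients $\nabla a_\eps$
are bounded uniformly in $\eps$, so the right-hand side of \eqref{morawetz} is
$O(\|u(0)\|_2^2 E)$. As $\eps \to 0$ they converge to $\nabla a$ off the
diagonal. With $\rho := |u(t)|^2$, so that $|U|^2 = \rho \otimes \rho$,
dominated convergence therefore gives
$$ \int_0^1 \Lambda(\rho \otimes \rho)\, dt \leq C \|u(0)\|_2^2\, E. $$
Finally $\|\rho\|_2^2 = \|u(t)\|_4^4$ and $\|\rho\|_1^2 = \|u(0)\|_2^4$, so
Lemma \ref{coercive} shows that
$$ c \int_0^1 \int_M |u|^4\, dg\, dt
\leq C \|u(0)\|_2^2\, E + C \|u(0)\|_2^4
\leq C \|u(0)\|_2^3\, \|u(0)\|_{H^1}. $$
This is \eqref{interaction}, and Theorem \ref{main} follows from Proposition
\ref{LP}. It remains to prove the four lemmas of Section \ref{sec:outline}.

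\section{The bi-Laplacian of the chordal distance}\label{sec:bilap}

In this section we prove Lemma \ref{coercive}. We may assume that
$\rho \in C_c^\infty(M)$. Indeed, multiplying $\rho$ by cutoffs that depend on
$r/n$ approximates it in $L^1$ together with three derivatives, and we can pass
to the limit $n \to \infty$ in \eqref{coercive-est} by Fatou's lemma. On test
functions, $\Lambda$ is the distribution
$$ K := -\Delta_{M \times M}^2\, a. $$

We first identify $K$ in one of the charts of Lemma \ref{charts}. On $\R^3$ we
have $\Delta^2 |v| = -8\pi\delta$, so the Fourier transform of $|v|$ equals
$-8\pi|\xi|^{-4}$ away from the origin. Let $\theta(\xi) \geq 0$ be smooth,
zero near $\xi = 0$, and equal to $1$ for $|\xi| \geq 1$. Then
$$ |v| = e(v) - \frac{8\pi}{(2\pi)^3} \int e^{iv \cdot \xi}\,
\frac{\theta(\xi)}{|\xi|^4}\, d\xi, $$
where $e$ is smooth because its Fourier transform has compact support.
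Substitute $v = L(w',w'')(w'-w'')$ and change variables in $\xi$. By Lemma
\ref{charts}(ii),
$$ a(w',w'') = e\big(L(w'-w'')\big)
- \frac{8\pi}{(2\pi)^3} \int e^{i(w'-w'') \cdot \xi}\,
\frac{\theta(L^{-1}\xi)}{|L^{-1}\xi|^4 \det L}\, d\xi. $$
Now apply $-\Delta_{M \times M}^2$. When all four derivatives fall on the
exponential, the amplitude is multiplied by
$-(|\xi|_{g(w')}^2 + |\xi|_{g(w'')}^2)^2$. All the other terms are of lower
order in $\xi$. Thus $K$ is the kernel of a pseudo-differential operator of
order zero, whose principal symbol
\begin{equation}\label{symbol}
k(w,\xi) = \frac{32\pi\, |\xi|_{g(w)}^4}{|L(w,w)^{-1}\xi|^4 \det L(w,w)}
\end{equation}
is bounded below by a positive constant. This constant, and all the symbol
bounds, are the same for all the charts.

To pass from the charts to $M$, we pull back a partition of unity from $\R^N$.
Choose $0 \leq \chi \in C_c^\infty(\R^N)$ with
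$\sum_{m \in \Z^N} \chi(Y-m) = 1$. Choose $\psi \in C_c^\infty(\R^N)$ with
$0 \leq \psi \leq 1$ and $\psi = 1$ at all points within distance $1$ of
$\supp \chi$. Fix $\delta > 0$ with $\delta \diam(\supp \psi) < \delta_0$, and
put
$$ \chi_m := \chi(F/\delta - m), \qquad \psi_m := \psi(F/\delta - m), \qquad
f_m := \psi_m \rho. $$
Only finitely many $f_m$ are non-zero, and $\sum_m \psi_m \leq C$. By Lemma
\ref{charts}, each non-zero $\psi_m$ is supported in the part
$\{|w| < \frac12\}$ of one of the charts, and in that chart $\chi_m$ is bounded
in $C^\infty$ uniformly in $m$.

Since $\chi_m \psi_m = \chi_m$, we have
$$ \rho \otimes \rho = \sum_m f_m \otimes \chi_m f_m
+ \beta \cdot (\rho \otimes \rho), \qquad
\beta(z',z'') := \sum_m \big(1 - \psi_m(z')\big) \chi_m(z''). $$
Here $0 \leq \beta \leq 1$, and $\beta = 0$ where $a \leq \delta$. On the set
$\{a \geq \delta\}$, $K$ is a bounded function. This is because the derivatives
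of positive order of $F$ on $M$, and of $|Y|$ on $\{|Y| \geq \delta\}$, are
bounded. Consequently
\begin{equation}\label{localize}
\Lambda(\rho \otimes \rho) \geq \sum_m \Lambda(f_m \otimes \chi_m f_m)
- C \|\rho\|_1^2.
\end{equation}

Work in the chart containing $\supp \psi_m$. Multiply $K$ by the density
factors $\sqrt{\det g}$ in both variables, by $\chi_m(w'')$, and by a fixed
cutoff in $C_c^\infty(B \times B)$ equal to $1$ where
$|w'|,|w''| \leq \frac12$. This expresses the $m$th term of \eqref{localize} as
$\langle P_m f_m, f_m \rangle_{L^2(\R^3)}$. The operators $P_m$ have symbols
bounded in $S^0_{1,0}$, with principal part
$$ \chi_m\, k \det g \geq c\, \chi_m \sqrt{\det g}. $$
Applying \eqref{garding} to $P_m - c \chi_m \sqrt{\det g}$, we find that
$$ \Lambda(f_m \otimes \chi_m f_m) \geq c \int_M \chi_m \rho^2\, dg
- C \|f_m\|_{H^{-1/2}(\R^3)}^2, $$
with $c$ and $C$ independent of $m$. For any $0 < \sigma < 1$, splitting the
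Fourier integral at $|\xi| = 1/\sigma$ gives
$$ \|f_m\|_{H^{-1/2}(\R^3)}^2
\leq C \sigma \|f_m\|_2^2 + C \sigma^{-3} \|f_m\|_1^2. $$
Moreover $\sum_m \|f_m\|_2^2 \leq C\|\rho\|_2^2$ and
$\sum_m \|f_m\|_1 \leq C\|\rho\|_1$. Summing in $m$, we conclude from
\eqref{localize} that
$$ \Lambda(\rho \otimes \rho) \geq (c - C\sigma) \|\rho\|_2^2
- C \sigma^{-3} \|\rho\|_1^2. $$
A small choice of $\sigma$ gives \eqref{coercive-est}. \qed

\section{Concluding remarks}\label{sec:remarks}

The reason that no half-angular estimate is needed can be seen in \eqref{key}.
Every term that couples the velocities $v'$ and $v''$ belongs to the
non-negative quantity $\nabla^2 \Psi_\eps(\dot Y, \dot Y)$, and is discarded.
The only term left that mixes radial and angular derivatives is the
off-diagonal entry of $\Hess F$, which decays like $r^{-2}$ rather than
$r^{-1}$ on unit vectors.

The argument also shows exactly how non-trapping is used. Estimate
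\eqref{one-particle} below does not depend on that hypothesis. Hence Section
\ref{sec:L4} proves, for regular solutions on \emph{any} asymptotically conic
three-manifold, that
$$ \int_0^1 \int_M |u|^4\, dg\, dt \leq C \|u(0)\|_2^2
\Big( E + \int_0^1 \int_{r \leq R+1} |\nabla u|^2\, dg\, dt \Big). $$

Like the proof in \cite{HTW}, ours is tied to the exponent $4$, and we have
kept to a bounded time interval. It does not replace the parametrix methods for
the full range of Strichartz exponents.

\section{Appendix I: The geometric lemmas}\label{app:geometry}

Near $\pa M$ we use the co-ordinates $(r,y)$, with $y$ taken from a fixed
finite atlas of $\pa M$ and ranging over compact subsets of its charts. Since
$F = \omega(x,y)/x$ and $\pa_r = -x^2 \pa_x$, we have
\begin{equation}\label{dF}
\pa_r F = \omega - x \pa_x \omega, \qquad
\pa_r^2 F = x^3 \pa_x^2 \omega, \qquad
\pa_{y^j} F = r\, \pa_{y^j} \omega.
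\end{equation}

\begin{proof}[Proof of Lemma \ref{convex}]
Let $j,k,l$ denote angular indices. The only Christoffel symbols of
$dr^2 + r^2 h(1/r,y)$ that can be non-zero are
$$ \Gamma^r_{jk} = -r h_{jk} + O(1), \qquad
\Gamma^k_{rj} = \Gamma^k_{jr} = r^{-1} \delta^k_j + O(r^{-2}), \qquad
\Gamma^l_{jk} = O(1). $$
Write $v = (v^r, v^y)$. The first formula shows that
$\Hess r\,(v,v) \geq \frac12 r |v^y|_h^2$ for $r \geq R$, if $R$ is large. We
have
$$ \Hess \phi = \Phi''\, dr^2 + \Phi' \Hess r, $$
where $\Phi'(s) = (1 + 1/s) e^{-1/s}$ and $\Phi''(s) = s^{-3} e^{-1/s}$ for
$s > 0$. This proves the positivity assertions, and also that
\begin{equation}\label{hessphi}
\Hess \phi\,(v,v) \geq c \big( r^{-3} |v^r|^2 + r |v^y|_h^2 \big)
\qquad \text{for } r \geq R+1.
\end{equation}

On the other hand, \eqref{dF} gives
\begin{align*}
(\Hess F)_{rr} &= \pa_r^2 F = O(r^{-3}), \\
(\Hess F)_{rj} &= \pa_j(\omega - x \pa_x \omega)
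 - \big(r^{-1} \delta^k_j + O(r^{-2})\big)\, r\, \pa_k \omega = O(r^{-1}), \\
(\Hess F)_{jk} &= r\, \pa_j \pa_k \omega - \Gamma^l_{jk}\, r\, \pa_l \omega
 - \Gamma^r_{jk}\, \pa_r F = O(r).
\end{align*}
Note the cancellation of the leading terms in the second line. Since
$r^{-1} |v^r| |v^y|_h \leq r^{-3} |v^r|^2 + r |v^y|_h^2$, comparison with
\eqref{hessphi} proves \eqref{hessF} for $r \geq R+1$. On the compact set
$\{r \leq R+1\}$ we have $Q \geq g$, and \eqref{hessF} is immediate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{charts}]
If $r(p)$ is large, use the co-ordinates
$$ \tilde w := \big( r - r(p),\ r(p)(y - y(p)) \big). $$
The remaining points $p$ form a compact set; for these, let $\tilde w$ be one
of finitely many fixed charts, translated to be centred at $p$. In either case
$\tilde w$ is defined on a ball of fixed radius. In the first case,
\eqref{metric} and \eqref{dF} show that the quantities in (i) are fixed smooth
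functions of $x$, $y$ and $r/r(p)$. These three variables stay in a compact
set, and have bounded $\tilde w$-derivatives of every order. So the bounds in
(i) hold for $\tilde w$. In the second case they are clear.

Because $|\omega| = 1$ and $\omega$ is an immersion of the compact manifold
$\Mbar$,
$$ |dF(v)|^2 = dr(v)^2 + r^2 |d\omega(v)|^2 \geq c |v|_g^2. $$
Now $F(\tilde w') - F(\tilde w'') = G\,(\tilde w' - \tilde w'')$, where $G$ is
the average of the Jacobian matrix of $F$ over the segment from $\tilde w''$ to
$\tilde w'$. The second derivatives of $F$ are bounded. So there is a fixed
$\kappa > 0$ such that $|Gv| \geq c|v|$ whenever
$|\tilde w'|, |\tilde w''| < \kappa$. Then (i) and (ii) hold with
$w := \tilde w/\kappa$ and $L := \kappa\, (G^T G)^{1/2}$.

For (iii), use the identity
$$ a(z,p)^2 = (r(z) - r(p))^2 + r(z)\, r(p)\, |\omega(z) - \omega(p)|^2. $$
If $a(z,p) < \delta_0 \leq \frac12$, it gives $|r(z) - r(p)| < \delta_0$, and
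then $|\omega(z) - \omega(p)| \leq 2\delta_0/r(p)$. The inverse of the
embedding $\omega$ is Lipschitz for any smooth metric on $\Mbar$. Hence for
small $\delta_0$ the point $z$ lies in the chart, and
$|\tilde w(z)| \leq C\delta_0 < \kappa/2$.
\end{proof}

\section{Appendix II: Local smoothing}\label{app:smoothing}

We finish by proving Lemma \ref{smoothing}. Apply Lemma \ref{virial} on $M$
with $b = \phi$. Since $\Delta^2 \phi$ is bounded,
$$ \int_M \nabla \phi \cdot \nabla \Delta |u|^2\, dg
= -\int_M (\Delta^2 \phi) |u|^2\, dg = O(E), $$
and so
\begin{equation}\label{one-particle}
\int_0^1 \int_M \Hess \phi\,(\nabla u, \nabla \overline u)\, dg\, dt \leq CE.
\end{equation}

To estimate the other part of $Q$, we propagate this bound along geodesics into
the region $\{r \leq R+1\}$. Choose $\chi \in C_c^\infty(\{r < R+2\})$, real
and equal to $1$ on $\{r \leq R+1\}$. For a unit covector $(z,\zeta)$, let
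$\gamma$ be the geodesic with these initial data, and define
$$ q(z,\zeta) := -\chi(z) \int_0^\infty \chi(\gamma(s))\, ds. $$
We claim that $q$ is smooth. By the non-trapping hypothesis there is a $T > 0$
with $r(\gamma(T)) > \max(r(z), R+2)$, and the same $T$ works for nearby
initial data. The function $\phi(\gamma(s))$ is convex, and is larger at $s=T$
than at $s=0$, so it increases for $s \geq T$. Thus $\chi(\gamma(s)) = 0$ for
$s \geq T$, which proves the claim.

Let $\mathcal X$ be the generator of the unit speed geodesic flow. Let
$\tilde\chi \in C_c^\infty(\{r > R\})$ be real and equal to $1$ on
$\supp d\chi$. Then
\begin{equation}\label{escape}
\mathcal X q = \chi^2 - (\mathcal X \chi) \int_0^\infty \chi(\gamma(s))\, ds
\geq \chi^2 - C_0 \tilde\chi^2
\end{equation}
for some constant $C_0$. Let $A$ be a pseudo-differential operator of order
one, with compactly supported kernel and principal symbol
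$|\zeta|\, q(z,\zeta/|\zeta|)$. The principal symbol of $i[H,A]$ is
$|\zeta|^2 \mathcal X q$. By \eqref{escape}, the sharp G\aa rding inequality
applies to $i[H,A] - \nabla^* (\chi^2 - C_0 \tilde\chi^2) \nabla$. Its error
term is a local $H^{1/2}$ norm of $u(t)$ squared, which is $O(E)$ by
interpolation. Therefore
$$ \frac{d}{dt} \Re \langle Au,u \rangle = \Re \langle i[H,A]u,u \rangle
\geq \|\chi \nabla u\|_2^2 - C_0 \|\tilde\chi \nabla u\|_2^2 - CE. $$
We also have $|\langle Au,u \rangle| \leq CE$, and
$\tilde\chi^2 g \leq C \Hess \phi$ by Lemma \ref{convex} and compactness.
Integrating in $t$ and using \eqref{one-particle}, we obtain
$$ \int_0^1 \|\chi \nabla u(t)\|_2^2\, dt \leq CE. $$
Together with \eqref{one-particle}, this proves Lemma \ref{smoothing} and
completes the proof of Theorem \ref{main}. \qed

\end{document}
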